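\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection\,\Alph{subsection}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}

\title{On the universality of generalized Nambu mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of canonical triplets needed to obtain an arbitrary flow on an invariant submanifold of a generalized Nambu system is determined. Two triplets suffice for every smooth vector field on every 3-manifold. On $\R^3$ the Nambu functions are explicit and free of singularities, and they are polynomial when the field is. Dimension three is shown to be the only exception of its kind: for $d\neq3$, exactly $d$ triplets are needed to accommodate all flows on $\R^d$. For $d\ge4$ this is so even for incompressible polynomial flows near a single point. The construction is applied to the Chandrasekhar flow, the Arter flow and the dissipative Lorenz system.
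\end{abstract}

\section{Introduction}

The mechanics introduced by Nambu in 1973 \cite{Nambu} replaces the canonical pair by a triplet and the Hamiltonian by two functions $H_1,H_2$. For $n$ triplets $r_i=(x_i,y_i,z_i)$ its equations are
\begin{equation}\label{nambu}
\dot r_i=\nabla_iH_1\times\nabla_iH_2,\qquad i=1,\dots,n .
\end{equation}
A single triplet is integrable, because $H_1$ and $H_2$ are conserved. Brackets obeying the fundamental identity \cite{Takhtajan} do not escape this restriction, since near a regular point they reduce to a single Jacobian \cite{Gautheron,AG,CH}.

Pandit and Gangal \cite{PG} gave (\ref{nambu}) a geometric form on $3n$-dimensional manifolds and proposed it as a framework for non-integrable motion. Their evidence was that the Chandrasekhar and Arter flows occur on the diagonal $r_1=r_2$ of two systems on $\R^6$. The Nambu functions were found separately for each flow, and they are singular on certain hypersurfaces. Coupled triplets were later used for Hamiltonian and semiclassical dynamics \cite{HK,Horikoshi}. The Lorenz system has been treated by adding a dissipative term to the equations of one triplet \cite{NB,AF}.

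It is natural to ask which flows occur inside (\ref{nambu}), and in what dimension. Universality questions of this type have been studied for Euler, Reeb and Hamiltonian flows \cite{Tao,CMPP,CP}. For (\ref{nambu}) the only general answer we know of is the classical cotangent lift. It makes any flow on $\R^d$ part of a Hamiltonian system with $d$ degrees of freedom, and hence of a Nambu system with $d$ triplets. For a three dimensional flow this takes nine dimensions. Two questions therefore arise.
\begin{enumerate}
\item Is the six dimensional description in \cite{PG} special to the two flows considered there?
\item Can a triplet be saved in other dimensions?
\end{enumerate}

In this paper we show that the answer to both is no. Every flow on every 3-manifold is part of a six dimensional Nambu system with smooth Nambu functions. In every other dimension the number of triplets in the cotangent lift is optimal. The second statement cannot be read off from the linearization at an equilibrium, which gives only about $d/2$ triplets. Its proof uses equilibria with a cubic leading term.

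Section~\ref{sec:real} contains the definitions and the main theorem. The cotangent lift and the linear obstruction are discussed in section~\ref{sec:lin}. Three dimensional flows are treated in section~\ref{sec:three}, and the lower bound for $d\ge4$ is proved in section~\ref{sec:lower}. Section~\ref{sec:app} gives applications. A dimension count is carried out in the Appendix.

\section{Realization of flows by Nambu systems}

Manifolds are nonempty and without boundary. Maps and fields are $C^\infty$ unless they are called formal.

\subsection{Nambu realizations}\label{sec:real}

We use the structure of \cite{PG}, taking the existence of Nambu--Darboux coordinates as its definition.

\begin{defn}[Nambu system]
A \emph{Nambu manifold with $n$ triplets} is a $3n$-dimensional manifold $M$ with a 3-form $\omega$ which, in suitable coordinates near each point, is
\[
\omega=\Omega_1+\dots+\Omega_n,\qquad \Omega_i=dx_i\wedge dy_i\wedge dz_i .
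\]
Together with two functions $H_1,H_2$ on $M$ it forms a \emph{Nambu system}. Its \emph{Nambu vector field} $N$ is given in these coordinates by (\ref{nambu}).
\end{defn}

At each point, the expression of $\omega$ as a sum of $n$ decomposable forms is unique up to order \cite[Sec.~4.4]{RW}. So the splitting of the cotangent space into the spans of the factors of the $\Omega_i$ is intrinsic. Equation (\ref{nambu}) says that $i_N\Omega_i$ is the wedge product of the $i$-th components of $dH_1$ and $dH_2$. Hence $N$ is well defined. Moreover, at any point it can be computed by cross products in any coframe in which $\omega$ has the above form.

\begin{defn}[Realization]
Let $X$ be a vector field on a manifold $S$. A \emph{realization of $X$ with $n$ triplets} is a Nambu system with $n$ triplets and a closed embedding $\varphi:S\to M$ such that $d\varphi(X)=N\circ\varphi$. We write $\nu(S)$ for the least $n$ such that every vector field on $S$ has a realization with $n$ triplets.
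\end{defn}

\begin{thm}[Main theorem]\label{main}
Let $S$ be a manifold of dimension $d\ge1$.
\begin{enumerate}
\item If $d=3$, then $\nu(S)=2$.
\item If $d\ne3$, then $\nu(S)\ge d$. Equality holds if $d\le2$ or if $TS\otimes\C$ is trivial.
\end{enumerate}
For $S=\R^d$ the optimal number is attained with $M=\R^{3n}$ and its standard form.
\end{thm}

The proof is completed at the end of section~\ref{sec:lower}.

\medskip\noindent\textbf{Remarks:}
\begin{enumerate}
\item The values of $\nu(\R^d)$ are thus $1,2,2,4,5,6,\dots$. The same values hold for open subsets of $\R^d$, spheres, tori and all other stably parallelizable manifolds.
\item The flow of $N$ conserves $H_1$, $H_2$ and the coordinate volume. It is asserted in \cite{PG} that it also preserves $\omega$, but this fails for $n\ge2$. For $H_1=x_1x_2$ and $H_2=z_1$ one finds $N=-x_2\,\partial/\partial y_1$ and $L_N\omega=-dx_1\wedge dx_2\wedge dz_1$. This is the known failure of the fundamental identity for interacting triplets \cite{Horikoshi}. We do not use the assertion.
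\end{enumerate}

\subsection{The cotangent lift and the linear obstruction}\label{sec:lin}

The first proposition only combines standard constructions.

\begin{prop}\label{lift}
If $\dim S=d$ and $TS\otimes\C$ is trivial, every vector field $X$ on $S$ has a realization with $d$ triplets. For $S=\R^d$ one may take the standard $\R^{3d}$.
\end{prop}

\begin{proof}
If $H_2=\sum z_i$ and $H_1$ does not depend on the $z_i$, then (\ref{nambu}) consists of Hamilton's equations for $H_1$ and of $\dot z_i=0$. For $S=\R^d$ take $H_1=\sum y_iX^i(x)$ and $\varphi(S)=\{y=z=0\}$.

In general, the Gromov--Lees theorem \cite{Gromov,Lees} states that $S$ has a Lagrangian immersion in $\R^{2d}$ if and only if $TS\otimes\C$ is trivial. By Weinstein's neighbourhood theorem \cite{Weinstein}, the immersion extends to a symplectic local diffeomorphism $W\to\R^{2d}$, where $W$ is a neighbourhood of the zero section of $T^*S$. Pull the standard 3-form back to $M=W\times\R^d$, and put $H_1(p)=p(X)$ and $H_2=\sum z_i$. On the zero section the Hamiltonian field of $H_1$ is $X$.
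\end{proof}

\begin{prop}\label{linear}
At a zero of $N$, each map $N_i=\nabla_iH_1\times\nabla_iH_2$ from the chart to $\R^3$ has rank at most two. Consequently, let $X$ have a zero with invertible linearization $L$ on a $d$-manifold. Then every realization of $X$ satisfies
\begin{equation}\label{linbound}
2n>d,\qquad\text{or}\qquad 2n=d\ \text{ and }\ \operatorname{tr}L=0 .
\end{equation}
\end{prop}

\begin{proof}
If both gradients vanish at the point, then $DN_i=0$ there. If one of them, say $a$, does not, differentiating $a\cdot N_i=0$ shows that the image of $DN_i$ is orthogonal to $a$. Thus $DN$ has rank at most $2n$. It has trace zero, and it restricts to a copy of $L$ on an invariant subspace. So $d\le2n$. If $d=2n$, the remaining eigenvalues of $DN$ vanish, and $\operatorname{tr}L=0$.
\end{proof}

For a typical linear field nothing more is required.

\begin{prop}\label{linsharp}
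Let the eigenvalues of a real $d\times d$ matrix $L$ satisfy $\lambda_j+\lambda_k\ne0$ for all $j,k$. Then $X(x)=Lx$ has a realization in the standard $\R^{3n}$ whenever (\ref{linbound}) holds.
\end{prop}

\begin{proof}
By (\ref{linbound}), $L$ is the restriction of a traceless endomorphism $B$ of $\R^{2n}$ to an invariant subspace $V$. We may assume that $B$ has zero diagonal: choose a unit vector $e$ with $e\cdot Be=0$ and continue inductively in $e^\perp$. Split $B$ into $2\times2$ blocks $B_{ij}$ acting on the pairs $\xi_j=(x_j,y_j)$. Put $J(x,y)=(y,-x)$ and $C_{ij}=J^{-1}B_{ij}$. Each $C_{ii}$ is symmetric.

Take $H_1=F(\xi)+\sum_k kz_k$ and $H_2=G(\xi)+\sum_k z_k$, where $F,G$ are quadratic forms with Hessian blocks $F_{ij},G_{ij}$. Then (\ref{nambu}) reads
\[
\dot\xi_i=J\sum_j(F_{ij}-iG_{ij})\xi_j,\qquad \dot z_i=R_i(\xi),
\]
with quadratic forms $R_i$. Set $F_{ii}=C_{ii}$ and $G_{ii}=0$. For $i<j$ solve $F_{ij}-iG_{ij}=C_{ij}$ and $F_{ij}-jG_{ij}=C_{ji}^T$. This gives $\dot\xi=B\xi$. On the quadratic forms on $V$, the derivation $X$ has the eigenvalues $\lambda_j+\lambda_k$. So there are quadratic forms $q_i$ with $Xq_i=R_i|_V$, and the graph $z_i=q_i(\xi)$ over $V$ is a realization.
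\end{proof}

\subsection{Three dimensional flows}\label{sec:three}

By Proposition~\ref{linear}, a field with a nondegenerate zero cannot be realized on the diagonal of $\R^6$, since there $N_1\circ\varphi=X$ would have rank three. We keep from \cite{PG} the use of terms linear in the difference of two coordinates, but we bend the submanifold according to the field.

\begin{thm}\label{R3}
Let $X=(u,v,w)$ be any vector field on $\R^3$, and put
\[
P(x,y,z)=\int_0^xw(s,y,z)\,ds,\qquad Q(x,y,z)=\int_0^yw(x,s,z)\,ds .
\]
Then $\varphi(x,y,z)=(P,y,z;\,x,Q,z)$ realizes $X$ in the standard $\R^6$, with
\begin{equation}\label{H12}
\begin{aligned}
H_1&=x_1-P(x_2,y_1,z_1)+(z_2-z_1)\,u(x_2,y_1,z_1),\\
H_2&=Q(x_2,y_1,z_2)-y_2+(z_2-z_1)\,v(x_2,y_1,z_1).
\end{aligned}
\end{equation}
If $X$ is analytic, so are $\varphi,H_1,H_2$. If $X$ is polynomial of degree $k$, they are polynomial of degree at most $k+1$.
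\end{thm}

\begin{proof}
The image of $\varphi$ is a graph over the coordinates $(x_2,y_1,z_1)$, so $\varphi$ is a closed embedding. Since $P_x=Q_y=w$, on this image we have
\begin{align*}
\nabla_1H_1\times\nabla_1H_2&=(1,-P_y,-P_z-u)\times(0,w,-v)=(uw+vP_y+wP_z,\ v,\ w),\\
\nabla_2H_1\times\nabla_2H_2&=(-w,0,u)\times(Q_x,-1,Q_z+v)=(u,\ uQ_x+vw+wQ_z,\ w).
\end{align*}
The right hand sides are $(XP,v,w)$ and $(u,XQ,w)$, which together form $d\varphi(X)$. The last two assertions are clear from the formulas.
\end{proof}

On a general manifold the primitives $P,Q$ need not exist. We therefore build the field into the 3-form.

\begin{thm}\label{S3}
Every vector field $X$ on a 3-manifold $S$ has a realization with two triplets. Neither compactness nor orientability is required.
\end{thm}

\begin{proof}
\emph{A frame.} Let $o$ be the orientation line bundle of $S$. Wu's formula gives $w_2(S)=w_1(S)^2$ for closed 3-manifolds \cite{MS}. The identity extends to all 3-manifolds, because it can be tested on compact domains with smooth boundary, and these embed in their doubles. So $TS\otimes o$ has $w_1=w_2=0$. It is trivial, since $B\mathrm{Spin}(3)$ is 3-connected.

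Equivalently, the orientation double cover $\tilde S$ has a frame $e_1,e_2,e_3$ which changes sign under the deck involution $\tau$. Let $\theta^1,\theta^2,\theta^3$ be the dual coframe. Lift $X$ to $\tilde S$ and put $X^j=\theta^j(X)$. The forms
\[
\gamma_1=\theta^2\wedge\theta^3,\qquad\gamma_2=\theta^3\wedge\theta^1,\qquad\mu=X^3\,\theta^1\wedge\theta^2\wedge\theta^3
\]
are $\tau$-invariant.

\emph{The Nambu system.} Write the points of $\tilde S\times\R^3$ as $(s,t,p_1,p_2)$, and let $g^t$ be the local flow of $e_3$. On the open set where $g^t(s)$ is defined, put $\pi_1=s$, $\pi_2=g^t(s)$ and
\[
\Omega_j=\pi_j^*\mu+d(p_j\,\pi_j^*\gamma_j),\qquad H_1=p_1+tX^1(s),\qquad H_2=tX^2(s)-p_2 .
\]
The form $\Omega_j$ is the pullback by $(\pi_j,p_j)$ of the 3-form $\mu+d(p\gamma_j)$ on the 4-manifold $\tilde S\times\R$. This 3-form is closed. It is nowhere zero, since its contraction with $\partial/\partial p$ is $\gamma_j$. Its kernel is therefore a line field, and in a flow box it is the pullback of a volume form on a transversal. Hence locally $\Omega_j=dx_j\wedge dy_j\wedge dz_j$ for some functions $x_j,y_j,z_j$. On the open set $\tilde M$ where $\Omega_1\wedge\Omega_2\ne0$, these six functions are coordinates. So $(\tilde M,\Omega_1+\Omega_2)$ is a Nambu manifold.

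\emph{The invariant submanifold.} At points with $t=p_1=p_2=0$, the map $\pi_2$ pulls $\theta^1,\theta^2,\theta^3$ back to $\theta^1,\theta^2$ and $\zeta=\theta^3+dt$. With $\eta_j=dp_j+X^3\theta^j$ we get there
\[
\Omega_1=\eta_1\wedge\theta^2\wedge\theta^3,\qquad\Omega_2=\theta^1\wedge\eta_2\wedge\zeta .
\]
The six factors form a coframe, so $\tilde S\times\{0\}\subset\tilde M$. In the coframe $(\eta_1,\theta^2,\theta^3;\theta^1,\eta_2,\zeta)$,
\[
dH_1=(1,0,-X^1;\,-X^3,0,X^1),\qquad dH_2=(0,X^3,-X^2;\,0,-1,X^2).
\]
Taking the two cross products gives
\[
N=(X^1X^3,X^2,X^3;\ X^1,X^2X^3,X^3).
\]
These are the values of the coframe on the vector $(X,0)$. Thus $N=X$ along $\tilde S\times\{0\}$.

Finally, $g^{-t}\tau=\tau g^t$. So $\tilde M$, $\Omega_1$, $\Omega_2$, $H_1$ and $H_2$ are invariant under the free involution $(s,t,p_1,p_2)\mapsto(\tau s,-t,p_1,p_2)$. The quotient is the required realization.
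\end{proof}

\noindent\textbf{Remark:} In Theorem~\ref{S3}, unlike Theorem~\ref{R3}, the form $\omega$ depends on $X$.

\subsection{The lower bound in dimension four and above}\label{sec:lower}

Throughout this section $V=\R^d$ with $d\ge4$. For a form $\alpha$ on $V$ and a subspace $U\subset V$, the symbol $\alpha|_U$ means that the \emph{arguments} of $\alpha$ are restricted to $U$. The coefficients remain functions on all of $V$.

Let $Z$ be a vector field whose components are homogeneous cubic polynomials. For a constant 2-form $\sigma$ put
\[
\beta_\sigma=d(i_Z\sigma).
\]
This is a 2-form with quadratic coefficients.

\begin{defn}[Rigid cubic field]\label{rigid}
The field $Z$ is \emph{rigid} if the following hold for all constant 2-forms $\sigma$, subspaces $U$ and quadratic forms $q_1,\dots,q_4$ on $V$.
\begin{enumerate}
\item[(a)] The components of $Z$ have no common zero in $\C^d\setminus\{0\}$.
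\item[(b)] If $\dim U=2$ and $U\not\subset\ker\sigma$, then $\beta_\sigma|_U\ne0$.
\item[(c)] If $\dim U=3$ and $\sigma|_U\ne0$, then $\beta_\sigma|_U\ne(dq_1\wedge dq_2)|_U$.
\item[(d)] If $\dim U=4$ and $\sigma|_U$ is nondegenerate, then $\beta_\sigma|_U\ne(dq_1\wedge dq_2+dq_3\wedge dq_4)|_U$.
\end{enumerate}
\end{defn}

\begin{prop}\label{generic}
The rigid fields contain an open dense subset of the space of homogeneous cubic fields. The same holds within the subspace of divergence-free ones.
\end{prop}

This is proved in the Appendix. We now fix a rigid field $Z$. Let $\mathcal R$ be the ring of real formal power series on $V$, with maximal ideal $\m$. Write $O(k)$ for terms with coefficients in $\m^k$, and let $X=Z+O(4)$ be a formal vector field.

\begin{lemma}\label{algebra}
\begin{enumerate}
\item If a formal 1-form $\theta$ satisfies $\theta(X)=0$, then $\theta=i_Z\sigma+O(4)$ for a unique constant 2-form $\sigma$.
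\item Let $\xi_1,\dots,\xi_r\in V^*$ be independent, and let $g_j=\xi_j(Z)+O(4)$. Then no ideal generated by $r-1$ elements of $\m$ contains $g_1,\dots,g_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (a) and the Nullstellensatz, the components of $Z$ generate an ideal containing all monomials of some degree $k$. So they form a regular sequence, and their Koszul complex is exact in positive degrees \cite[Chs.~17, 18]{Eisenbud}. In particular, a homogeneous polynomial 1-form annihilating $Z$ equals $i_Z$ of a homogeneous polynomial 2-form. Applying this to the lowest order part of $\theta$ gives existence in 1. Uniqueness holds because the components of $Z$ are linearly independent.

For 2, complete the $\xi_j$ to a basis and put $g_j=\xi_j(Z)$ for $j>r$. Then $\m^k\subset(g_1,\dots,g_d)+\m^{k+1}$. By Nakayama's lemma, $\m^k\subset(g_1,\dots,g_d)$. If the assertion failed, a proper ideal with $d-1$ generators would contain $\m^k$. This contradicts Krull's height theorem \cite[Thm.~10.2]{Eisenbud}, as $\m$ has height $d$.
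\end{proof}

The next lemma is an obstruction to Clebsch potentials at a zero of a closed 2-form. That such zeros can obstruct a Clebsch representation was observed, for one pair in three dimensions, by Graham and Henyey \cite{GH}.

\begin{lemma}\label{clebsch}
Let $g_1,\dots,g_4\in\mathcal R$ satisfy
\begin{equation}\label{twopairs}
dg_1\wedge dg_2+dg_3\wedge dg_4=\beta_\sigma+O(3).
\end{equation}
Then $\sigma\wedge dg_j(0)=0$ for every $j$, and $\sigma\wedge\sigma=0$.
\end{lemma}

\begin{proof}
We may assume $g_j(0)=0$. By symmetry it is enough to prove the first claim for $j=1$. Put $\xi=dg_1(0)$ and suppose $\sigma\wedge\xi\ne0$. Then $\sigma|_W\ne0$ on the hyperplane $W=\ker\xi$. A formal change of coordinates with identity linear part does not alter the leading term in (\ref{twopairs}).

Suppose first that one of $dg_3(0),dg_4(0)$ is not a multiple of $\xi$, say $\ell=dg_3(0)$. Change coordinates so that $g_1=\xi$ and $g_3=\ell$. Then $\beta_\sigma|_K=0$ for $K=W\cap\ker\ell$. Since $K$ is a hyperplane of $W$ and $\sigma|_W\ne0$, we have $K\not\subset\ker\sigma$. As $\dim K=d-2\ge2$, this contradicts (b).

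Otherwise $dg_3(0)$ and $dg_4(0)$ vanish on $W$. Change coordinates so that $g_1=\xi$, and let $q_3,q_4$ be the quadratic parts of $g_3,g_4$. Then $\beta_\sigma|_W=(dq_3\wedge dq_4)|_W$. This contradicts (c) on any three dimensional $U\subset W$ with $\sigma|_U\neq0$. The first claim follows.

If $\sigma\wedge\sigma\ne0$, then $\sigma\wedge\xi\ne0$ for every nonzero covector $\xi$. So all $dg_j(0)$ vanish, and $\beta_\sigma=dq_1\wedge dq_2+dq_3\wedge dq_4$ for the quadratic parts $q_j$ of the $g_j$. Since $\sigma$ has rank at least four, this contradicts (d).
\end{proof}

We now examine a single triplet. Let $f,a,b\in\mathcal R^3$ satisfy
\begin{equation}\label{block}
Xf=a\times b .
\end{equation}
The 1-forms $\theta_a=\sum_ka_k\,df^k$ and $\theta_b=\sum_kb_k\,df^k$ annihilate $X$. Lemma~\ref{algebra} assigns to them constant 2-forms $\sigma_a$ and $\sigma_b$. Let $E\subset V^*$ be the span of $df^1(0),df^2(0),df^3(0)$.

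\begin{lemma}\label{triplet}
With this notation:
\begin{enumerate}
\item $\sigma_a\wedge\sigma_a=0$, and $\sigma_a\wedge\xi=0$ for all $\xi\in E$.
\item If $\sigma_a=\sigma_b=0$, then $\dim E\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying one constant rotation to $f$, $a$ and $b$ preserves (\ref{block}), $\theta_a$, $\theta_b$ and $E$.

\emph{Part 1 when $a(0)\ne0$.} Rotate so that $a(0)=(0,0,c)$. From $\theta_a(0)=0$ we get $df^3(0)=0$, so $E$ is spanned by $df^1(0)$ and $df^2(0)$. With $h_k=ca_k/a_3$,
\[
h_1\,df^1+h_2\,df^2+c\,df^3=\frac{c}{a_3}\,\theta_a=i_Z\sigma_a+O(4).
\]
Take the exterior derivative and apply Lemma~\ref{clebsch}.

\emph{Part 1 when $a(0)=0$.} For every $v\in V$, the series $\theta_a(v)=\sigma_a(Z,v)+O(4)$ lies in the ideal $(a_1,a_2,a_3)\subset\m$. By Lemma~\ref{algebra} with $r=4$, the rank of $\sigma_a$ is less than four. Hence $\sigma_a\wedge\sigma_a=0$.

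Suppose $\sigma_a\wedge\xi\ne0$ for some $\xi\in E$. After rescaling $\xi$ and rotating, $\xi=df^1(0)$. Choose $v,w\in\ker\xi$ with $\sigma_a(v,w)\ne0$. Since $\xi\neq0$, they extend to formal vector fields $\tilde v,\tilde w$ annihilating $f^1$. The three series
\[
\theta_a(\tilde v),\qquad\theta_a(\tilde w),\qquad Xf^1=a_2b_3-a_3b_2
\]
all lie in $(a_2,a_3)$. Up to $O(4)$ they equal $\sigma_a(Z,v)$, $\sigma_a(Z,w)$ and $\xi(Z)$. The covectors $\sigma_a(\cdot,v)$, $\sigma_a(\cdot,w)$ and $\xi$ are independent, because the first two are independent on the span of $v,w$, where $\xi$ vanishes. This contradicts Lemma~\ref{algebra} with $r=3$.

\emph{Part 2.} The formula for the double cross product gives
\[
Xf\times df=(a\times b)\times df=b\,\theta_a-a\,\theta_b .
\]
If $\sigma_a=\sigma_b=0$, the right hand side is $O(4)$. The components of the left hand side are the forms $i_X(df^k\wedge df^l)$. So $i_Z\big(df^k(0)\wedge df^l(0)\big)=0$, and therefore $df^k(0)\wedge df^l(0)=0$ for all $k,l$.
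\end{proof}

\begin{thm}\label{lower}
Let $d\ge4$. Let $X$ be a vector field near $0\in\R^d$ whose Taylor series is $Z+O(4)$ with $Z$ rigid. Let $\varphi$ be any map from a neighbourhood of $0$ to a Nambu system with $n$ triplets such that $d\varphi(X)=N\circ\varphi$. Then
\[
\operatorname{rank}d\varphi(0)\le n .
\]
In particular, every realization of $X$ has at least $d$ triplets.
\end{thm}

\begin{proof}
Take Nambu--Darboux coordinates at $\varphi(0)$. Let $f_i,a_i,b_i$ be the Taylor series of $r_i\circ\varphi$, $(\nabla_iH_1)\circ\varphi$ and $(\nabla_iH_2)\circ\varphi$. They satisfy (\ref{block}). With $E_i$ the corresponding subspaces of $V^*$, the rank of $d\varphi(0)$ is $\dim\sum_iE_i$.

Choose $\lambda\in\R$ so that $\sigma_i=\sigma_{a_i}+\lambda\sigma_{b_i}$ vanishes only for those $i$ with $\sigma_{a_i}=\sigma_{b_i}=0$. This excludes finitely many values. By the chain rule,
\[
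\sum_i(\theta_{a_i}+\lambda\theta_{b_i})=d\big((H_1+\lambda H_2)\circ\varphi\big).
\]
So $\beta_\sigma=0$ for $\sigma=\sum_i\sigma_i$, and condition (b) gives
\begin{equation}\label{sumzero}
\sigma_1+\dots+\sigma_n=0 .
\end{equation}

Let $I$ be the set of $i$ with $\sigma_i\ne0$. The triple $(f_i,\,a_i+\lambda b_i,\,b_i)$ also satisfies (\ref{block}). By part 1 of Lemma~\ref{triplet}, for $i\in I$ we can write $\sigma_i=\xi_i\wedge\eta_i$, and $E_i$ lies in the span of $\xi_i,\eta_i$. Equation (\ref{sumzero}) says that the linear map $(\xi_i,\eta_i)_{i\in I}:V\to\R^{2|I|}$ has isotropic image for the standard symplectic form. So its rank is at most $|I|$, and $\dim\sum_{i\in I}E_i\le|I|$. For $i\notin I$, part 2 of the lemma gives $\dim E_i\le1$. Hence $\dim\sum_iE_i\le n$.
\end{proof}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item By Proposition~\ref{generic}, $X$ may be taken polynomial and divergence-free.
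\item Multiplying $X$ by a positive function multiplies $Z$ by a constant. So a change of time does not save a triplet.
\item The proof of Lemma~\ref{clebsch} needs $\dim K=d-2\ge2$. It breaks down for $d=3$, in agreement with Theorem~\ref{R3}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
Any germ of a vector field can be placed in a chart of $S$ and extended by a cutoff. For $d\ge4$, Proposition~\ref{generic} and Theorem~\ref{lower} therefore give $\nu(S)\ge d$. For $d=2,3$, Proposition~\ref{linear} with $L$ the identity gives $\nu(S)\ge2$. For $d=1$ the lower bound is trivial.

The upper bound for $d=3$ is Theorem~\ref{S3}. For $d=2$, apply that theorem to $(X,0)$ on $S\times\R$ and restrict to $S\times\{0\}$. The remaining upper bounds, including $d=1$, are given by Proposition~\ref{lift}. The statement about $\R^d$ follows from Proposition~\ref{lift} and Theorem~\ref{R3}.
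\end{proof}

\section{Applications}\label{sec:app}

Theorem~\ref{R3} reduces the search for Nambu functions to two integrations of one velocity component. We carry them out for three flows.

\subsection{Fluid flows}

\subsubsection*{1. Chandrasekhar flow}

The velocity field is
\begin{align*}
u&=-\sin x\cos y\cos z-K^2\cos x\sin y\cos z,\\
v&=-\cos x\sin y\cos z+K^2\sin x\cos y\cos z,\\
w&=2\cos x\cos y\sin z .
\end{align*}
Here $P=2\sin x\cos y\sin z$ and $Q=2\cos x\sin y\sin z$, and the functions (\ref{H12}) are analytic on all of $\R^6$.

The origin is a stagnation point with eigenvalues $2$ and $-1\pm\sqrt{-1}\,K^2$. By Proposition~\ref{linear}, one triplet is not enough, and no smooth Nambu functions produce this flow on the diagonal of $\R^6$. So singularities, such as those of $\log(\sin x/\sin y)$ in \cite{PG}, are unavoidable for that choice of submanifold.

For $K\ne0$ one also cannot require the Nambu flow to preserve $\omega$, whatever the number of triplets. If it did, its linearization at a zero would preserve each $\Omega_i$, by the uniqueness of the summands and continuity in time. Then $DN$ would be block diagonal. Each block is traceless and has rank at most two, so its eigenvalues are $0,\pm\lambda$ with $\lambda^2$ real. This excludes $-1\pm\sqrt{-1}\,K^2$.

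\subsubsection*{2. Arter flow}

The vertical velocity is $w=2\cos x\cos y\sin z-b(\cos2x+\cos2y)\sin2z$. Thus
\begin{align*}
P&=2\sin x\cos y\sin z-b\big(\tfrac12\sin2x+x\cos2y\big)\sin2z,\\
Q&=2\cos x\sin y\sin z-b\big(y\cos2x+\tfrac12\sin2y\big)\sin2z .
\end{align*}
The horizontal components are trigonometric polynomials and enter (\ref{H12}) directly. The Nambu functions are again analytic everywhere.

\subsection{The Lorenz system}

Consider $u=s(y-x)$, $v=x(r-z)-y$, $w=xy-bz$, with constants $s,r,b$. Formula (\ref{H12}) gives the cubic polynomials
\begin{align*}
H_1&=x_1-\tfrac12x_2^2y_1+bx_2z_1+s(z_2-z_1)(y_1-x_2),\\
H_2&=\tfrac12x_2y_1^2-by_1z_2-y_2+(z_2-z_1)\big(x_2(r-z_1)-y_1\big).
\end{align*}
The set $\{H_1=H_2=0,\ z_1=z_2\}$ is invariant, and on it $(x_2,y_1,z_1)$ obey the full Lorenz equations. In contrast with \cite{NB,AF}, no dissipative term is added to (\ref{nambu}). The contraction of volume inside the submanifold is balanced by expansion transverse to it.

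\section{Conclusions}

The six dimensional description found in \cite{PG} for two convective flows exists for all flows on all 3-manifolds, and it needs no singular functions. It is also particular to three dimensions. For $d\ne3$ there are $d$-dimensional flows which need $d$ triplets, so in the worst case a second Nambu function gives no saving over the Hamiltonian lift.

For $d\geq4$ our extremal examples have a degenerate equilibrium, and Proposition~\ref{linsharp} shows that a typical linear field needs only about half as many triplets. We have not determined the number needed globally by a generic flow. The exact value of $\nu(S)$ when $d\ge4$ and $TS\otimes\C$ is nontrivial also remains open, as does the corresponding problem for Nambu systems of higher order.

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{generic}]
Let $\mathcal C$ be either of the two spaces of cubic fields. Condition (a) is the nonvanishing of a resultant. It holds for the divergence-free field $Z^k=x_{k+1}^3$, with indices modulo $d$. So it holds on an open dense subset of $\mathcal C$.

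Conditions (b), (c), (d) correspond to $j=\dim U=2,3,4$. We show that each fails only on a semialgebraic subset of $\mathcal C$ of lower dimension. The closure of such a set is nowhere dense \cite[Sec.~2.8]{BCR}.

\emph{Parameters.} Define $\rho:V\to U^*$ by $\rho(v)=\sigma(v,\cdot)|_U$, and let $d_U$ be the exterior derivative along $U$. Then
\[
\beta_\sigma|_U=d_U\big(\rho(Z)\big).
\]
Each condition involves $\sigma$ only through $\rho$, and is unchanged when $\rho$ is rescaled. The subspace $U$ has $j(d-j)$ parameters. For fixed $U$, the map $\rho$ has $j(d-j)+\binom j2$. So the pairs $(U,\rho)$ with $\rho$ normalized form a set of dimension
\[
p_j=2j(d-j)+\tbinom j2-1 .
\]

\emph{The target space.} Let $\mathcal P_k$ be the homogeneous polynomials of degree $k$ on $V$, and put $s=\dim\mathcal P_2=d(d+1)/2$. Let $\mathcal B$ be the space of $d_U$-closed elements of $\mathcal P_2\otimes\Lambda^2U^*$. By the polynomial Poincar\'e lemma with parameters, the sequence
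\[
0\to\mathcal B\to\mathcal P_2\otimes\Lambda^2U^*\to\mathcal P_1\otimes\Lambda^3U^*\to\Lambda^4U^*\to0
\]
is exact. This gives the numbers $b_j=\dim\mathcal B$ in the table below.

\emph{Surjectivity.} We claim that $Z\mapsto d_U\rho(Z)$ maps the cubic fields onto $\mathcal B$. Every element of $\mathcal B$ is $d_U\theta$ for some $\theta\in\mathcal P_3\otimes U^*$. Under each of the hypotheses (b), (c), (d), the image of $\rho$ has codimension at most one in $U^*$. If it is the annihilator of a vector $e\neq0$, subtract from $\theta$ a form $d_Ug$ with $g\in\mathcal P_4$ and $\partial_eg=\theta(e)$. Now $\theta$ takes values in the image of $\rho$, so $\theta=\rho(Z)$ for a cubic field $Z$.

Unless $d=j=4$, there is a nonzero $v\in\ker\rho$. Adding $hv$ to $Z$, with $h\in\mathcal P_3$ and $\partial_vh=-\operatorname{div}Z$, shows that the divergence-free fields also map onto $\mathcal B$.

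\emph{The excluded forms.} For $j=2$ only the zero form is excluded. For $j=3,4$, the space $\{d_Uq:q\in\mathcal P_2\}$ has dimension $m=jd-\binom j2$. The excluded forms are linear images of the bivectors on this space of rank at most two (for $j=3$) or four (for $j=4$). Bivectors of rank at most $2k$ form an irreducible variety of dimension $2km-k(2k+1)$. This bounds the dimension of the excluded set by the number $e_j$ below.
\[
\begin{array}{c|c|c|c|c}
j&b_j&e_j&p_j&b_j-e_j-p_j\\ \hline
2&s&0&4d-8&(d^2-7d+16)/2\\
3&3s-d&6d-9&6d-16&(3d^2-23d+50)/2\\
4&6s-4d+1&16d-34&8d-27&3d^2-25d+62
\end{array}
\]
The three quadratics in the last column have negative discriminant, so they are positive. For fixed $(U,\rho)$, surjectivity shows that the fields violating the condition have codimension at least $b_j-e_j$ in $\mathcal C$. Their union over $(U,\rho)$ is semialgebraic and has codimension at least $b_j-e_j-p_j>0$.

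\emph{The remaining case.} Let $d=j=4$, and let $\mathcal C$ be the divergence-free fields. Now $\sigma$ is symplectic, and $\beta_\sigma=L_Z\sigma$ satisfies
\[
\beta_\sigma\wedge\sigma=\tfrac12(\operatorname{div}Z)\,\sigma\wedge\sigma .
\]
So $\mathcal C$ maps onto $\mathcal B'=\{\beta\in\mathcal B:\beta\wedge\sigma=0\}$, which has dimension at least $45-10=35$. The equation $\beta\wedge\sigma=0$ does not hold identically on the irreducible 30-dimensional variety of bivectors of rank at most four. Indeed, it fails for $\beta=d(\xi^2)\wedge d(\eta^2)$, where $\xi,\eta$ are linear forms with $\xi\wedge\eta\wedge\sigma\ne0$. Hence the excluded forms in $\mathcal B'$ have dimension at most $29$. Since $35-29>5=p_4$, the same conclusion follows.
\end{proof}

\end{document}
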